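\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\newtheorem{dfn}{Definition}[section]
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

\title{\Large Frames of unitary minimal models\\
in holomorphic VOAs and in the Moonshine Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine all tensor products of unitary Virasoro minimal models $L(c_m,0)$ which are conformally embedded in some holomorphic VOA.
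We also show that the moonshine module $\Vn$ is a conformal extension of $L(c_3,0)\ot L(c_4,0)\ot\cdots\ot L(c_{27},0)$, and describe its decomposition in terms of the Golay code.
It follows that $L(c_m,0)$ belongs to a frame of minimal models of $\Vn$ if and only if $m\le27$, and that no holomorphic VOA has a frame of $3$-state Potts models.
\end{abstract}

\section*{Introduction}

The moonshine module $\Vn$ of \cite{FLM} is a holomorphic vertex operator algebra (VOA) of central charge $24$.
Dong, Mason and Zhu \cite{DMZ} showed that its Virasoro element is a sum of $48$ commuting Virasoro vectors of central charge $1/2$.
This led to the theory of framed VOAs \cite{DGH} and to a second construction of $\Vn$ \cite{Mi2}.

The number $1/2$ is the first term of the discrete series $c_m=1-6/((m+2)(m+3))$, and other terms also appear in $\Vn$.
In \cite{DLMN}, a decomposition of the Virasoro element of $\Vn$ is attached to each Niemeier root system.
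Many of the summands lie in the discrete series, but in general some of them have central charge at least $1$.
For the root system $A_2^{12}$, there are twelve summands of each of the central charges $1/2$, $7/10$ and $4/5$, and this case is studied in \cite{KLY}.
The central charge $4/5$ is that of the $3$-state Potts model, whose fusion rules give automorphisms of order three \cite{Mi1}.

Let us call a decomposition a frame if all its summands lie in the discrete series.
The examples above leave open which frames a holomorphic VOA can have, and which terms of the series occur in frames of $\Vn$.
For instance, since $30\cdot4/5=24$, one may ask whether $\Vn$ has a frame of thirty Potts models.
We know of no answer to the two general questions in the literature.

In this paper, we answer both.
First, we give necessary and sufficient conditions on the multiplicities of the central charges in a frame of a holomorphic VOA (Theorem \ref{T1}).
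They imply that only $c_1,\dots,c_{27}$ can occur, however large the central charge of the VOA is, and they exclude frames of Potts models.
Next, we show that this bound is attained in $\Vn$.
More precisely, $\Vn$ has a frame with the $25$ distinct central charges
\[
c_3+c_4+\cdots+c_{27}=\frac45+\frac67+\frac{25}{28}+\cdots+\frac{144}{145}=24,
\]
and we give the corresponding decomposition of $\Vn$ (Theorem \ref{T2}).
The proof is a construction of $\Vn$ from the Niemeier lattice with root system $A_1^{24}$ and two subalgebras $\sltwo$ of $G_2$.
As applications, we obtain sharp bounds for the size of a frame of $\Vn$ and an expression for the modular function $j$.

Our tools come from the theory of tensor categories.
The Witt class of a rational VOA, its relation to holomorphic extensions, and the formula for the class of a minimal model are due to Davydov, M\"uger, Nikshych and Ostrik \cite{DMNO}.
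The necessity part of Theorem \ref{T1} rests on an independence theorem of Davydov, Nikshych and Ostrik \cite{DNO}; the obstruction coming from the Fibonacci category is also studied in \cite{BD}.
Theorem \ref{T2} uses the mirror extensions of Xu \cite{Xu}, in the form proved for VOAs in \cite{Li,CKM2}.
The exceptional extension of the single minimal model of central charge $144/145$ found in \cite{KL} is a mirror extension of the same inclusion of $\sltwo$ in $G_2$.

\medskip

All VOAs in this paper are over $\C$.

\section{Preliminaries}
In this section, we fix notation and state the known results that we use.

\subsection{Minimal models and frames}

A VOA is {\it strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type.
Such a VOA $U$ is {\it positive} if every irreducible module other than $U$ has positive lowest weight, and {\it holomorphic} if $U$ is its only irreducible module.
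The central charge of a holomorphic VOA lies in $8\Z$ (\cite{Zh}).
By an {\it extension} of $U$ we mean a simple VOA of CFT type which contains $U$ and has the same Virasoro element.

For $k\ge1$, let $L_k$ be the simple affine VOA of $\sltwo$ at level $k$.
Its central charge is $3k/(k+2)$, and its irreducible modules are $L_k(j)$, $0\le j\le k$.
The top level of $L_k(j)$ has dimension $j+1$ and weight $j(j+2)/(4(k+2))$.
We write $X_{n,1}$ for the simple affine VOA of type $X_n$ at level one.

For $m\ge1$, set $R_m=L(c_m,0)$.
For $0\le j\le m$ and $0\le j'\le m+1$, let $R_m(j,j')$ be the irreducible $R_m$-module of lowest weight
\[
\frac{((m+3)(j+1)-(m+2)(j'+1))^2-1}{4(m+2)(m+3)}.
\]
The VOAs $L_k$, $X_{n,1}$ and $R_m$ are strongly rational and positive (cf.\ \cite{FZ,Wa}), and so are their tensor products.
By \cite{GKO}, $L_m\ot L_1$ is an extension of $L_{m+1}\ot R_m$, where $L_{m+1}$ is embedded diagonally, and
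\begin{equation}\label{GKO}
L_m(j)\ot L_1(\epsilon)\cong\bigoplus_{\substack{0\le j'\le m+1\\ j'\equiv j+\epsilon\ ({\rm mod}\ 2)}}L_{m+1}(j')\ot R_m(j,j').
\end{equation}

\begin{dfn}{\rm
A {\it frame} of a VOA $V$ is a finite set of mutually commuting subVOAs, each isomorphic to some $R_m$, whose Virasoro elements add up to that of $V$.
If $n_m$ of them are isomorphic to $R_m$, then we call $(n_m)_{m\ge1}$ the {\it type} and $\sum n_m$ the {\it size} of the frame.}
\end{dfn}

Thus a holomorphic VOA has a frame of type $(n_m)$ exactly when it is an extension of $\bigotimes_m R_m^{\ot n_m}$.

\subsection{Extensions and Witt classes}

Let $U$ be strongly rational and positive.
The category $\cC(U)$ of $U$-modules is a modular tensor category (\cite{Hu}) in which all simple objects have positive dimension (\cite{DJX}).
In such a category, every connected \'etale algebra has trivial twist (cf.\ \cite{FFRS}).

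\begin{pro}\label{Pext}{\rm (\cite{KO,HKL,CKM1})}
The extensions $V$ of $U$ correspond to the connected \'etale algebras in $\cC(U)$.
Each such $V$ is strongly rational and positive, and $\cC(V)$ is the category of local modules of the algebra.
In particular, $V$ is holomorphic if and only if the algebra is Lagrangian.
\end{pro}

We denote by $[U]$ the class of $\cC(U)$ in the Witt group of non-degenerate braided fusion categories, and we write this abelian group additively.
By Proposition \ref{Pext}, the results of Sections 4 and 5 of \cite{DMNO} take the following form.

\begin{pro}\label{Pwitt}{\rm (\cite{DMNO})}
Let $U$ and $U'$ be strongly rational and positive.
\begin{enumerate}
\item $[U\ot U']=[U]+[U']$.
\item If $V$ is an extension of $U$, then $[V]=[U]$.
\item $[U]=0$ if and only if $U$ has a holomorphic extension.
\end{enumerate}
\end{pro}

Set $x_k=[L_k]$.
The inclusion $L_{m+1}\ot R_m\subset L_m\ot L_1$ gives
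\begin{equation}\label{Rclass}
[R_m]=x_1+x_m-x_{m+1}.
\end{equation}
The next statement is part of the description of the subgroup generated by the $x_k$ in Section 5.5 of \cite{DNO}.

\begin{pro}\label{Pind}{\rm (\cite{DNO})}
The classes $x_k$ with $k\notin\{1,2,4,6,8,10,28\}$ are linearly independent over $\Z$.
\end{pro}

We also need mirror extensions.

\begin{pro}\label{Pmirror}{\rm (cf.\ \cite{Li,CKM2})}
Let $Y$ be a holomorphic VOA.
Let $P$ and $Q$ be strongly rational positive subVOAs which are commutants of each other and whose Virasoro elements add up to that of $Y$.
If $E$ is a holomorphic extension of $P$, then the $Q$-module $\Hom_P(E,Y)$ has the structure of a holomorphic extension of $Q$.
\end{pro}
\begin{proof}
Since $Y$ is holomorphic, all irreducible modules of $P$ and of $Q$ occur in $Y$ (\cite{KM}).
By \cite{Li,CKM2}, there is then a braid-reversing tensor equivalence $\tau:\cC(P)\to\cC(Q)$ such that $\tau(X)$ is the contragredient of $\Hom_P(X,Y)$.
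Hence $\tau(E)$ is a Lagrangian algebra in $\cC(Q)$.
It is self-dual, so it is isomorphic to $\Hom_P(E,Y)$ as a $Q$-module.
Now apply Proposition \ref{Pext}.
\end{proof}

\subsection{Moonshine module}

We recognize $\Vn$ by Theorem A.1 of \cite{ALY}.

\begin{pro}\label{Pmoon}{\rm (\cite{ALY})}
Let $V$ be a holomorphic VOA of central charge $24$ with $V_1=0$.
If $V$ contains two commuting subVOAs isomorphic to $L(1/2,0)$, then $V\cong\Vn$.
\end{pro}

The recent preprint \cite{DJJR} removes the hypothesis on subVOAs.
We do not need this, since the hypothesis is easy to check in our case.

\section{Frames of holomorphic VOAs and of $\Vn$}
In this section, we determine the types of frames of holomorphic VOAs, and we construct a frame of $\Vn$ of size $25$.

Let $\cG\subset\Z_2^{24}$ be the extended binary Golay code, with any ordering of the coordinates.
Let $S$ be the set of sequences of integers $(j_3,j_4,\dots,j_{28})$ such that $0\le j_m\le m$ for all $m$, $j_4$ is even,
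\[
(j_4+j_5,\ j_5+j_6,\ \dots,\ j_{27}+j_{28})\bmod 2\ \in\ \cG,
\]
and
\[
(j_3,j_{28})\in(\{0,3\}\times\{0,10\})\cup(\{1,2\}\times\{6,12\}).
\]

\subsection{Main results}

\begin{thm}\label{T1}
Let $(n_m)_{m\ge1}$ be non-negative integers, almost all zero.
There exists a holomorphic VOA with a frame of type $(n_m)$ if and only if the following conditions hold.
\begin{enumerate}
\item[{\rm (i)}] $n_4=n_5$, $n_6=n_7$, $n_8=n_9$, $n_{10}=n_{11}=\cdots=n_{27}$, and $n_m=0$ for $m\ge28$.
\item[{\rm (ii)}] $n_3+2n_6=n_2+2n_8+n_{10}$.
\item[{\rm (iii)}] $\sum_m n_mc_m\in8\Z$.
\item[{\rm (iv)}] $n_3\equiv n_4\pmod 4$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T2}
The moonshine module is an extension of $R_3\ot R_4\ot\cdots\ot R_{27}$, and it decomposes over this subVOA as
\[
\Vn\cong\bigoplus_{(j_3,\dots,j_{28})\in S}\ \bigotimes_{m=3}^{27}R_m(j_m,j_{m+1}).
\]
\end{thm}

\begin{rem}{\rm
A type satisfying (i)--(iv) with $\sum n_mc_m=24$ is realized in some holomorphic VOA of central charge $24$.
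We do not decide, for every such type, whether this VOA can be taken to be $\Vn$.}
\end{rem}

We prove Theorem \ref{T1} in Sections \ref{Skey} and \ref{Stype}, and Theorem \ref{T2} in Sections \ref{Smult} and \ref{Scon}.

\subsection{Key lemma}\label{Skey}
In this subsection, we compute with the classes $x_k$ left out of Proposition \ref{Pind}.

The following inclusions are conformal embeddings (cf.\ \cite{BB}).
By Proposition \ref{Pwitt}, they give the relations on the right (cf.\ Section 6.4 of \cite{DMNO}).
\begin{equation}\label{rel}
\begin{array}{ll}
L_1^{\ot8}\subset E_{8,1}, & 8x_1=0,\\[2pt]
L_2^{\ot4}\subset D_{6,1}\supset L_1^{\ot6}, & 4x_2=6x_1,\\[2pt]
L_4^{\ot4}\subset A_{2,1}^{\ot4}\subset E_{8,1}, & 4x_4=0,\\[2pt]
L_6^{\ot2}\subset B_{4,1}\supset L_2^{\ot3}, & 2x_6=3x_2,\\[2pt]
L_{10}\ot L_2\subset B_{2,1}\ot L_2\subset D_{4,1}\supset L_1^{\ot4}, & x_{10}=4x_1-x_2,\\[2pt]
L_{28}\subset G_{2,1}\supset L_3\ot L_1, & x_{28}=x_3+x_1,\\[2pt]
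L_8\ot G_{2,1}^{\ot2}\subset F_{4,1}\ot G_{2,1}\subset E_{8,1},\qquad & x_8=-2(x_3+x_1).
\end{array}
\end{equation}
In particular, $32x_k=0$ for $k\in\{1,2,4,6,10\}$.
Each relation in (\ref{rel}) becomes a true congruence modulo $8$ when $x_k$ is replaced by the central charge $3k/(k+2)$.

\begin{lem}\label{Lkey}
Let $\alpha,\beta,\gamma,\delta$ be integers such that $\alpha$ is even and $\alpha+\frac32\beta+2\gamma+\frac94\delta\in8\Z$.
Then $\alpha x_1+\beta x_2+\gamma x_4+\delta x_6=0$ if and only if $\gamma\in4\Z$.
\end{lem}
\begin{proof}
The hypothesis forces $\delta$ to be even.
Using $2x_6=3x_2$, we may assume that $\delta=0$.
Then $\frac32\beta$ is an even integer, so $\beta\in4\Z$ and $\beta x_2=(\frac32\beta)x_1$.
Since $8x_1=0$, the class in question equals $\gamma y$, where $y=x_4-2x_1$.

By (\ref{rel}), $4y=0$.
It remains to show that $2y\neq0$.
We have $2y=2x_4+4x_1=[V_K]$, where $V_K$ is the lattice VOA of $K=A_2^{\op2}\op A_1^{\op4}$.
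A holomorphic extension of $V_K$ is the VOA of an even unimodular overlattice of $K$, and so gives an isotropic subgroup of order $12$ in the discriminant group of $K$.
But the elements of order $3$ in this group have norm $2/3$ or $4/3$ modulo $2\Z$.
Hence there is no such extension, and $2y\ne0$.
\end{proof}

\subsection{Types of frames}\label{Stype}
In this subsection, we prove Theorem \ref{T1}.

Set $U=\bigotimes_m R_m^{\ot n_m}$, $s=\sum n_m$, $c=\sum n_mc_m$, and $e_k=n_k-n_{k-1}$ for $k\ge2$.
By Proposition \ref{Pwitt}, we have to show that $[U]=0$ is equivalent to (i)--(iv).
By (\ref{Rclass}),
\begin{equation}\label{U1}
[U]=(s+n_1)x_1+\sum_{k\ge2}e_kx_k,
\end{equation}
and replacing $x_k$ by $3k/(k+2)$ on the right gives $c$.

Let $I$ be the set of integers $k\ge5$ other than $6,8,10,28$.
We eliminate $x_8$, $x_{10}$ and $x_{28}$ by (\ref{rel}) and obtain
\begin{equation}\label{U2}
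[U]=\alpha x_1+\beta x_2+e_4x_4+e_6x_6+(e_3-2e_8+e_{28})x_3+\sum_{k\in I}e_kx_k,
\end{equation}
where
\[
\alpha=s+n_1-2e_8+4e_{10}+e_{28},\qquad \beta=e_2-e_{10}.
\]

Suppose that $[U]=0$.
Multiplying (\ref{U2}) by $32$ removes the first four terms.
Hence Proposition \ref{Pind} gives
\[
e_k=0\quad(k\in I),\qquad e_3-2e_8+e_{28}=0.
\]
Since almost all $n_m$ vanish, the first equations are (i).
Given (i), the last equation is (ii).
Moreover, (iii) holds because $U$ has a holomorphic extension.

It now suffices to show that, under (i)--(iii), $[U]=0$ is equivalent to (iv).
By (i) and (ii), only the first four terms of (\ref{U2}) remain.
By (i), we have $s\equiv n_1+n_2+n_3\pmod2$ and $e_{28}=-n_{10}$.
Thus $\alpha\equiv n_2+n_3+n_{10}\pmod 2$, and $\alpha$ is even by (ii).
Since the relations (\ref{rel}) preserve central charges modulo $8$, (iii) gives
\[
\alpha+\tfrac32\beta+2e_4+\tfrac94e_6\equiv c\equiv0\pmod 8.
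\]
By Lemma \ref{Lkey}, $[U]=0$ if and only if $e_4=n_4-n_3$ is divisible by $4$.
This proves Theorem \ref{T1}.

\subsection{Multiplicity spaces at level $28$}\label{Smult}
In this subsection, we introduce the modules from which $\Vn$ will be built, and we bound their lowest weights.

Set $W=R_3\ot\cdots\ot R_{27}$.
Its central charge is $25-6(\frac15-\frac1{30})=24$.

Set $F^0=F_{4,1}$ and $G^0=G_{2,1}$.
Each of them has exactly one other irreducible module, $F^1$ of lowest weight $3/5$ and $G^1$ of lowest weight $2/5$ respectively.
We use the following branching rules (cf.\ \cite{KS}).
First,
\begin{equation}\label{E8}
E_{8,1}=(F^0\ot G^0)\op(F^1\ot G^1).
\end{equation}
For the embedding $L_3\ot L_1\subset G^0$, we have
\begin{equation}\label{G31}
\begin{aligned}
G^0&=(L_3(0)\ot L_1(0))\op(L_3(3)\ot L_1(1)),\\
G^1&=(L_3(2)\ot L_1(0))\op(L_3(1)\ot L_1(1)).
\end{aligned}
\end{equation}
For the principal embedding $L_{28}\subset G^0$, we have
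\begin{equation}\label{G28}
\begin{aligned}
G^0&=L_{28}(0)\op L_{28}(10)\op L_{28}(18)\op L_{28}(28),\\
G^1&=L_{28}(6)\op L_{28}(12)\op L_{28}(16)\op L_{28}(22).
\end{aligned}
\end{equation}

Let $\alpha_1,\dots,\alpha_{24}$ be orthogonal vectors of norm $2$, and let
\[
N=\Big\{\tfrac12\sum_{r=1}^{24} a_r\alpha_r\ \Big|\ a\in\Z^{24},\ a\bmod2\in\cG\Big\}.
\]
This is the Niemeier lattice whose roots are the $\pm\alpha_r$, and
\begin{equation}\label{VN}
V_N=\bigoplus_{\epsilon\in\cG}L_1(\epsilon_1)\ot\cdots\ot L_1(\epsilon_{24}).
\end{equation}
By (\ref{G31}) and (\ref{VN}), $G^0\ot V_N$ is an extension of $L_3\ot L_1^{\ot25}$.
Applying (\ref{GKO}) for $m=3,\dots,27$, beginning with the factor $L_1$ inside $G^0$, we see that it is an extension of $L_{28}\ot W$.
Here $L_{28}$ is the {\it diagonal} subVOA of $L_3\ot L_1^{\ot25}$, not the one in (\ref{G28}).
We define $W$-modules $M^i_j$ by
\begin{equation}\label{defM}
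G^i\ot V_N=\bigoplus_{j=0}^{28}L_{28}(j)\ot M^i_j\qquad(i=0,1).
\end{equation}
Let $H$ be the zero mode of the coroot of the diagonal $\sltwo$, and let $\chi_j$ denote the irreducible $\sltwo$-module of dimension $j+1$.
By (\ref{G31}) and (\ref{VN}), the weight one spaces are
\begin{equation}\label{wt1}
(G^0)_1\cong\chi_4\op3\chi_2,\qquad (V_N)_1\cong24\chi_2.
\end{equation}

\begin{lem}\label{Leig}
Let $w\ge0$ be an integer, and let $X^i_w$ be the subspace of $G^i\ot V_N$ of weight $w+2i/5$.
\begin{enumerate}
\item[{\rm (1)}] The eigenvalues of $H$ on $X^i_w$ are at most $4w+2i$.
\item[{\rm (2)}] The eigenvalues of $H$ on $X^1_1$ are at most $4$.
\item[{\rm (3)}] The eigenvalue $28$ has multiplicity one on $X^0_7$.
\end{enumerate}
\end{lem}
\begin{proof}
First, we consider $V_N$.
A vector of weight $v$ and momentum $\frac12\sum a_r\alpha_r$ has eigenvalue
\[
\sum a_r\le\sum a_r^2\le4v.
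\]
The eigenvalue is $4v$ only if all $a_r$ lie in $\{0,1\}$ and the vector involves no Heisenberg modes.
So this requires $v\le6$, and for $v=6$ it holds on exactly one line, since $(1,\dots,1)\in\cG$.
For $v=1$, the eigenvalues are at most $2$ by (\ref{wt1}).

Next, we consider $G^i$, on which the diagonal $\sltwo$ acts at level $4$.
Let $\lambda$ be an eigenvalue in weight $u+2i/5$.
By (\ref{G31}), $\lambda$ is even.
The Virasoro element of the Heisenberg subVOA generated by the coroot contributes at least $\lambda^2/16$ to the weight, and its complement contributes a non-negative amount by unitarity.
Hence
\[
\lambda^2\le16(u+2i/5).
\]
If $i=0$, then $\lambda\le4u$, with equality only if $u\le1$; for $u=1$, the eigenvalue $4$ is simple by (\ref{wt1}).
If $i=1$, then $\lambda\le2$ for $u=0$, $\lambda\le4$ for $u=1$, and $\lambda\le4u+2$ for all $u$.

Adding the bounds with $u+v=w$, we get (1) and (2).
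The eigenvalue $28$ on $X^0_7$ requires equality in both factors.
This forces $(u,v)=(1,6)$, and (3) follows.
\end{proof}

\begin{lem}\label{Llow}
\begin{enumerate}
\item[{\rm (1)}] The weight $0$ subspace of $M^i_j$ has dimension one if $(i,j)=(0,0)$ or $(0,28)$, and is zero otherwise.
\item[{\rm (2)}] The weight $1$ subspaces of $M^0_0$, $M^0_{10}$, $M^1_6$ and $M^1_{12}$ are zero.
\end{enumerate}
\end{lem}
\begin{proof}
The weight $n$ subspace of $M^i_j$ is the space of highest weight vectors for the affine $\sltwo$ in $G^i\ot V_N$ with $H$-eigenvalue $j$ and weight $n+j(j+2)/120$.
Suppose that it is nonzero for an integer $n$.
Then $j(j+2)/120\equiv2i/5\pmod1$, so $L_{28}(j)$ is one of the summands of $G^i$ listed in (\ref{G28}), and the highest weight vectors lie in some $X^i_w$.
For $j\ne0,28$, Lemma \ref{Leig} gives the following lower bounds for $n$; we use (2) of that lemma for $(i,j)=(1,6)$.
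\[
\begin{array}{c|cccccc}
(i,j)&(0,10)&(0,18)&(1,6)&(1,12)&(1,16)&(1,22)\\\hline
w&n+1&n+3&n&n+1&n+2&n+4\\
n\ge&2&2&2&2&2&1
\end{array}
\]
The weight $0$ subspace of $M^0_0$ is spanned by the vacuum.
Its weight $1$ subspace is zero, since $\chi_0$ does not occur in (\ref{wt1}).

Finally, let $(i,j)=(0,28)$ and $n=0$, so that $w=7$.
Let $\xi$ span the eigenspace in Lemma \ref{Leig} (3).
The two raising Chevalley generators of the affine $\sltwo$ send $\xi$ to vectors of eigenvalue $30$ in $X^0_7$ and of eigenvalue $26$ in $X^0_6$.
Both vanish by Lemma \ref{Leig} (1).
Hence $\xi$ is a highest weight vector, and the weight $0$ subspace of $M^0_{28}$ has dimension one.
\end{proof}

\subsection{Construction of the frame of $\Vn$}\label{Scon}
In this subsection, we prove Theorem \ref{T2}.

Consider the holomorphic VOA $Y=E_{8,1}\ot V_N$.
By (\ref{E8}) and (\ref{defM}),
\begin{equation}\label{Y}
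Y=\bigoplus_{i=0}^1\bigoplus_{j=0}^{28}F^i\ot L_{28}(j)\ot M^i_j .
\end{equation}
Let $P$ be the commutant of $W$ in $Y$, and let $Q$ be the commutant of $F^0\ot L_{28}$.
They are the kernels of the operators $L(0)$ of $W$ and of $F^0\ot L_{28}$ respectively, and they are commutants of each other.
These two operators are semisimple and self-adjoint for the invariant bilinear form of $Y$, so the form is non-degenerate on $P$ and on $Q$.
As $P$ and $Q$ are of CFT type, they are simple.
Thus $P$ is an extension of $F^0\ot L_{28}$ and $Q$ is an extension of $W$.
By Proposition \ref{Pext}, both are strongly rational and positive.
By (\ref{Y}) and Lemma \ref{Llow} (1),
\[
Q=M^0_0,\qquad P=F^0\ot(L_{28}(0)\op L_{28}(28)).
\]

Now we embed $P$ into a second copy $E$ of $E_{8,1}$, using the principal embedding.
The module $L_{28}(28)$ is a simple current, and fusion with it sends $L_{28}(j)$ to $L_{28}(28-j)$.
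Hence $L_{28}(0)\op L_{28}(28)$ is a subVOA of $G^0$ in (\ref{G28}), and it is simple because the invariant form is non-degenerate on it.
A simple current extension has a unique simple VOA structure up to isomorphism (Proposition 5.3 of \cite{DM}).
Therefore, by (\ref{E8}), $E$ is a holomorphic extension of $P$.

The map $j\mapsto28-j$ fixes none of the labels in (\ref{G28}).
So, as a $P$-module, $E$ is the direct sum of the four irreducible modules induced from the $F^0\ot L_{28}$-modules
\[
F^0\ot L_{28}(0),\quad F^0\ot L_{28}(10),\quad F^1\ot L_{28}(6),\quad F^1\ot L_{28}(12).
\]
By Proposition \ref{Pmirror}, Frobenius reciprocity and (\ref{Y}),
\begin{equation}\label{V}
V=\Hom_P(E,Y)\cong M^0_0\op M^0_{10}\op M^1_6\op M^1_{12}
\end{equation}
is a holomorphic extension of $Q$, and hence of $W$.
Its central charge is $24$, and $V_1=0$ by Lemma \ref{Llow} (2).

Choose two of the $24$ factors $L_1$ in (\ref{VN}).
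By (\ref{GKO}), their tensor product contains a copy of $R_1=L(1/2,0)$ commuting with their diagonal $L_2$.
This copy also commutes with the other $22$ factors and with $E_{8,1}$.
Hence it commutes with $F^0\ot L_{28}$ and lies in $Q$.
Two disjoint pairs of factors give two commuting copies of $L(1/2,0)$ in $V$.
By Proposition \ref{Pmoon}, we conclude that $V\cong\Vn$.

It remains to decompose (\ref{V}) over $W$.
By (\ref{G31}), the level $3$ label $j_3$ in $G^i$ runs over $\{0,3\}$ for $i=0$ and over $\{1,2\}$ for $i=1$, and the accompanying level one label has the parity of $j_3$.
Hence (\ref{GKO}) with $m=3$ produces exactly the even labels $j_4$.
For the summand of (\ref{VN}) indexed by $\epsilon\in\cG$, the remaining $24$ steps produce exactly the sequences with $j_{r+3}+j_{r+4}\equiv\epsilon_r\pmod2$ for $1\le r\le24$, each once.
The module $M^i_j$ collects the sequences ending in $j_{28}=j$.
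So the summands of (\ref{V}) are indexed by $S$, and Theorem \ref{T2} is proved.

\section{Sizes of frames and the character of the moonshine module}
In this section, we give some consequences of the two theorems.

\subsection{Members and sizes of frames}

We first recall a known family of frames.
By \cite{DLMN}, $V_{\sqrt2A_1}^+$ is an extension of $R_1\ot R_1$ and $V_{\sqrt2A_2}^+$ is an extension of $R_1\ot R_2\ot R_3$, where $+$ denotes the fixed points of a lift of $-1$.
The Leech lattice $\Lambda$ contains $(\sqrt2E_8)^{\op3}$, and $E_8$ contains both $A_1^{\op8}$ and $A_2^{\op4}$.
Since $V_\Lambda^+\subset\Vn$, the moonshine module is an extension of
\begin{equation}\label{known}
R_1^{\ot(48-12t)}\ot R_2^{\ot4t}\ot R_3^{\ot4t}\qquad(t=0,1,2,3).
\end{equation}

\begin{cor}\label{Cmem}
For $m\ge1$, the following are equivalent.
\begin{enumerate}
\item[{\rm (1)}] $L(c_m,0)$ belongs to a frame of $\Vn$.
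\item[{\rm (2)}] $L(c_m,0)$ belongs to a frame of some holomorphic VOA.
\item[{\rm (3)}] $m\le27$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{T1} (i).
Theorem \ref{T2} and (\ref{known}) show that (3) implies (1).
\end{proof}

\begin{cor}
If all members of a frame of a holomorphic VOA are isomorphic to $L(c_m,0)$, then $m=1$.
In particular, $\Vn$ does not contain $L(4/5,0)^{\ot30}$ as a subVOA with the same Virasoro element.
\end{cor}
\begin{proof}
Condition (i) of Theorem \ref{T1} excludes $m\ge4$, and (ii) excludes $m=2,3$.
\end{proof}

\begin{cor}
A frame of $\Vn$ either consists of $48$ copies of $L(1/2,0)$ or has size $s$ with $25\le s\le44$.
Both bounds are attained.
\end{cor}
\begin{proof}
Since $c_m<1$, we have $s\ge25$, with equality in Theorem \ref{T2}.
Using (i) and eliminating $n_2$ by (ii), we get
\[
48-s=\sum_m n_m(2c_m-1)=n_3+\tfrac32n_4+\tfrac52n_6+n_8+17n_{10}.
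\]
In particular, $n_4\equiv n_6\pmod2$.
Suppose that $48-s\le3$.
Then $n_{10}=n_6=0$ and $n_4\in\{0,2\}$.
If $n_4=2$, then $n_3\ge2$ by (iv), which is too large.
So $n_4=0$, and then $n_3=0$ by (iv) and $n_2=n_8=0$ by (ii).
Thus only $R_1$ occurs.
The size $44$ is attained by (\ref{known}) with $t=1$.
\end{proof}

\subsection{Character of the moonshine module}

For a graded space $M$, set $\ch\,M=\sum_n(\dim M_n)q^n$.
Since $\ch\,\Vn=q(j(q)-744)$ by \cite{FLM}, Theorem \ref{T2} gives the following identity.

\begin{cor}
We have
\[
q(j(q)-744)=\sum_{(j_3,\dots,j_{28})\in S}\ \prod_{m=3}^{27}\ch\,R_m(j_m,j_{m+1}).
\]
\end{cor}

\begin{rem}{\rm
The coefficient of $q^2$ can be checked directly.
We regard graded $\sltwo$-modules as series in the $\chi_j$, and set $D=\sum_{n\ge0}(-1)^n\chi_{2n}q^{n(n+1)/2}$.
By the Weyl--Kac formula, $q^{j(j+2)/120}\,\ch\,M^i_j$ is the coefficient of $\chi_j$ in $D\cdot G^i\cdot V_N$.
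From (\ref{G31}) and (\ref{VN}), we find
\begin{align*}
D\cdot G^0&=\chi_0+(\chi_4+2\chi_2)q+(-\chi_6+2\chi_2+\chi_0)q^2+O(q^3),\\
q^{-2/5}D\cdot G^1&=(2\chi_2+\chi_0)+(\chi_4+2\chi_2+2\chi_0)q+(-\chi_6+\cdots)q^2+O(q^3),\\
V_N&=\chi_0+24\chi_2q\\
&\quad+(759\chi_8+5313\chi_6+15456\chi_4+21552\chi_2+10926\chi_0)q^2\\
&\quad+(2576\chi_{12}+40480\chi_{10}+\cdots)q^3+O(q^4).
\end{align*}
Here the dots stand for terms $\chi_j$ with smaller $j$, and the coefficients of $q^3$ in the first two series involve only $\chi_j$ with $j\le8$.
Hence the weight two subspaces of the four summands in (\ref{V}) have dimensions $10975$, $48070$, $48392$ and $89447$, and indeed
\[
10975+48070+48392+89447=196884.
\]}
\end{rem}

\end{document}
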